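\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\sloppy

\title{From iterated tilted algebras to derived tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the derived tame triangular algebras over an algebraically closed field. A connected one is iterated tilted of type $\EE_n$ or $\widetilde\EE_n$, or is derived equivalent to a tubular algebra, or degenerates to a skew-gentle algebra up to reflections. The proof rests on the non-negativity of Euler forms twisted by gradings.
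\end{abstract}

\maketitle

\section{Introduction and Results}

It is an old problem to recognize an iterated tilted algebra from its quiver and relations. In Dynkin type this can be done through the trivial extension \cite{HW,AHR} or through the Euler form \cite{AS}. Barot, Fern\'andez, Platzeck, Pratti and Trepode \cite{BFPPT} used the latter criterion to identify the iterated tilted algebras of Dynkin type and global dimension at most two with admissible cuts of cluster-tilted algebras. They also showed that this fails in type $\widetilde{\mathbb A}$, where a cut need not be iterated tilted. Their example is a gentle algebra, so its derived category is still tame. This suggests that, beyond Dynkin type, the class to describe is that of all \emph{derived tame} algebras.

Every finite-dimensional algebra is either derived tame or derived wild \cite{BD}. Iterated tilted algebras of Dynkin or Euclidean type, tubular algebras and skew-gentle algebras are derived tame \cite{Ha,HR,BMM,BuD}. Classifications have been obtained for special classes. Br\"ustle \cite{Br} and Geiss \cite{Ge}, following \cite{P,BBP}, proved that a tree algebra is derived tame exactly when its Euler form is non-negative. Strongly simply connected algebras with non-negative Euler form were studied in \cite{BP}, and algebras with at most two vertices in \cite{BDF}. To our knowledge no classification was known for algebras with an arbitrary acyclic quiver. We give one here. These algebras are called \emph{triangular}; no assumption is made on their relations, their global dimension or the characteristic.

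\begin{thm}\label{thm:main}
A connected triangular algebra $A$ over an algebraically closed field is derived tame if and only if one of the following holds.
\begin{itemize}
\item[(a)] $A$ is iterated tilted of type $\EE_n$ or $\widetilde\EE_n$, with $n=6,7,8$.
\item[(b)] $A$ is derived equivalent to a tubular algebra.
\item[(c)] $A$ degenerates to an algebra which a sequence of reflections turns into a skew-gentle algebra.
\end{itemize}
\end{thm}

In case (c) the proof is constructive: it attaches a ribbon graph to $A$ and shows that the degeneration removes products belonging to certain small faces.

For general triangular algebras the Euler form alone does not decide derived tameness, but its graded refinements do so outside type $\EE$. Let $B=eAe$ be a full subcategory of $A$ with a $\ZZ$-grading, and let $C_B(q)$ be its graded Cartan matrix. For a complex number $q$ with $|q|=1$ put
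$$G_B(q)=C_B(q)+\overline{C_B(q)}^{\,\top}.$$
Thus $G_A(1)$ is the matrix of the symmetrized Euler form. If this form is non-negative, the quotient of the Grothendieck group by its radical is a root lattice of type $\mathbb A$, $\mathbb D$ or $\EE$, which we call the \emph{type} of the form.

\begin{thm}\label{thm:form}
Let $A$ be a connected triangular algebra.
\begin{itemize}
\item[(a)] If $A$ is derived tame, then $G_B(q)$ is positive semidefinite for every graded full subcategory $B$ and all $|q|=1$. In particular the Euler form of $A$ is non-negative.
\item[(b)] Suppose that the Euler form is non-negative of type $\mathbb A$ or $\mathbb D$, and that the condition in {\rm(a)} holds whenever $B$ has at most six vertices. Then $A$ is derived tame.
\end{itemize}
\end{thm}

Several ideas come from elsewhere. The passage from a non-negative form to a graph is that of Cameron, Goethals, Seidel and Shult \cite{CGSS}, and the parity argument for triangles goes back to van Rooij and Wilf \cite{RW}. We use a theorem of Lewis and Reiner \cite{LR} on the Hurwitz action and Drozd's semicontinuity theorem \cite{D}. Relations attached to triangular faces also occur in \cite{ES,BSW}. The shape of the answer parallels the classification of mutation-finite quivers \cite{FST}. Algebras whose quiver has oriented cycles are not treated.

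\section{Basic definitions and notations}

\subsection{Triangular algebras and trivial extensions}\label{sec:triv}
Throughout, $k$ is algebraically closed and $A$ is a basic connected triangular $k$-algebra. Its set of vertices $V$ is totally ordered so that $e_xAe_y=0$ for $x>y$, and $e_xAe_x=k$. For $x\ne y$ put
$$H_{xy}=e_x(A\ltimes DA)e_y=\begin{cases}e_xAe_y&\text{if }x<y,\\ D(e_yAe_x)&\text{if }x>y.\end{cases}$$
Then $H_{yx}=DH_{xy}$. Put $h(x,y)=\dim H_{xy}$ and $h(x,x)=2$; these are the entries of $G_A(1)$.

We arrange $V$ on an oriented circle. For $x,y,z$ in cyclic order, the multiplication $H_{xy}\times H_{yz}\to H_{xz}$ of the trivial extension amounts to a trilinear form $\omega$ on $H_{xy}\times H_{yz}\times H_{zx}$, invariant under rotation. We call the triple $\{x,y,z\}$ \emph{full} if this form is non-zero.

A grading of a full subcategory $B$ is the same as a $\ZZ$-grading of its spaces $H_{xy}$, with $H_{yx}$ the graded dual, for which all forms $\omega$ have degree zero. Then $G_B(q)_{xy}=\sum_d q^d\dim H_{xy}^d$ for $x\neq y$. All this depends only on the cyclic order, so we may start the linear order at any vertex. When we specify a grading, unmentioned spaces have degree zero.

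The \emph{reflection} of $A$ at a source is obtained by moving that vertex to the end of the order while keeping the spaces $H_{xy}$ and the forms $\omega$. It has the same repetitive algebra as $A$ \cite{HW}, and hence the same derived category \cite{Ha}.

\subsection{Derived tame algebras}\label{sec:tame}
The \emph{rank} of a bounded complex of projective modules is the total number of indecomposable summands of its terms. The algebra $A$ is derived tame if the indecomposable minimal complexes of bounded rank, in a bounded range of degrees, lie up to isomorphism in finitely many algebraic families of dimension at most one. We use the following facts.
\begin{itemize}
\item Derived tameness is invariant under derived equivalence \cite{GK}.
\item Hereditary algebras of Dynkin or Euclidean type, tubular algebras and skew-gentle algebras are derived tame \cite{Ha,HR,BMM,BuD}.
\item An algebra which degenerates to a derived tame algebra is derived tame \cite{D}.
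\end{itemize}
They prove the ``if'' part of Theorem \ref{thm:main}.

\subsection{Skew-gentle algebras}\label{sec:sg}
We need only the following instance of the description in \cite{BuD}. Let $V$ be a finite totally ordered set with a family of subsets $V_i$, and declare some disjoint pairs of elements to be \emph{twins}. Assume that two twins lie in the same $V_i$, are consecutive there, and lie in no other subset. Assume that every other element lies in exactly two subsets. Take as a basis the idempotents $e_x$ and symbols $\beta^i_{xy}$, for $x<y$ in $V_i$ not twins. Put $\beta^i_{xy}\beta^i_{yz}=\beta^i_{xz}$, and let all other products of symbols be zero. The resulting algebra is skew-gentle.

\subsection{Exceptional sequences}\label{sec:exc}
Write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, let $\chi(X,Y)$ be its Euler characteristic, and put $(X,Y)=\chi(X,Y)+\chi(Y,X)$. A sequence $(E_1,\dots,E_r)$ is \emph{exceptional} if $\Hom^*(E_i,E_i)=k$ and $\Hom^*(E_j,E_i)=0$ for $j>i$. The indecomposable projective modules form such a sequence, and it generates $\Der(A)$.

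Up to sign, mutations act on the classes of the members by the \emph{Hurwitz moves} $(u,v)\mapsto(v-(u,v)u,\,u)$ and their inverses. By such moves any subsequence can be brought to the front unchanged. We use the following consequence of \cite[Cor.~1.4]{LR}.
\begin{itemize}
\item[(LR)] Hurwitz moves turn any linearly dependent sequence of roots in a finite root system into a sequence with two members equal up to sign.
\end{itemize}

\section{The Euler form of a derived tame algebra}

\subsection{Bounded Hurwitz orbits}

\begin{lem}\label{lem:lattice}
Consider a lattice with a symmetric bilinear form and an ordered basis of vectors $v$ with $(v,v)=2$. Suppose that $|(u,v)|\le2$ for any two members of any basis in its Hurwitz orbit. Then the form is positive semidefinite.
\end{lem}

\begin{proof}
The hypothesis passes to subsequences, and we use induction on the rank. Suppose that some basis in the orbit has two members with $(u,v)=\pm2$. We may assume that they are the first two and that $(u,v)=2$. Put $\delta=v-u$. Moves on this pair produce $\pm(u+n\delta)$ for all $n\in\ZZ$ and fix the other members. Boundedness implies that $\delta$ lies in the radical, so we may omit $v$.

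Now suppose that all products of distinct members are $0$ or $\pm1$, and that the form is not positive definite. Pass to a minimal subsequence $v_1,\dots,v_r$ on which it is not; then $r\ge3$. Choose $z=\sum z_iv_i\neq0$ with $(z,z)\le0$ and $\sum|z_i|$ minimal. After changing signs, all $z_i>0$. From $(z-v_i,z-v_i)\ge2$ we get $2(z,v_i)\le(z,z)$, and hence $2(z,z)\le(z,z)\sum z_i$. It follows that $(z,z)=0$ and that $(z,v_i)=0$ for all $i$. So the form is semidefinite, and modulo the radical the $v_i$ are linearly dependent roots of a finite root system. By (LR), a product $\pm2$ occurs in the orbit, a contradiction.
\end{proof}

\subsection{Twisted Euler forms}
Let $B$ be a dg algebra with ordered vertices and finite-dimensional cohomology, such that $e_xBe_x=k$ and $e_xBe_y=0$ for $x>y$. We say that $B$ \emph{lies in} $A$ if $\per B$ is dg equivalent to a full subcategory of $\Der(A)$. If $B$ has an additional grading, $G_B(q)$ is defined as before, with Euler characteristics in place of dimensions. The next result contains Theorem \ref{thm:form}(a).

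\begin{prop}\label{prop:psd}
Let $A$ be derived tame. Then $\dim\Hom^*(E,F)\le2$ for every exceptional pair $(E,F)$ in $\Der(A)$. If $B$ lies in $A$ and has an additional grading, then $G_B(q)$ is positive semidefinite for all $|q|=1$.
\end{prop}

\begin{proof}
Let $(X_s)$ be a family of complexes of projective modules of rank $\rho$, parametrized by an affine space $S$. By tameness, each $X_s$ is isomorphic to a member $Y_u$ of one of finitely many families of dimension at most $\rho$. The sets $\{(s,u)\mid X_s\simeq Y_u\}$ are constructible, and one of them dominates $S$. Hence
\begin{equation}\label{eq:codim}
\text{some isomorphism class meets $S$ in codimension at most $\rho$.}
\end{equation}

Let $B_n$ be the dg category with objects $(x,g)$, $1\le g\le n$, whose morphisms $(x,g)\to(y,g')$ form the part of degree $g'-g$ of $e_xBe_y$. Forgetting the grading gives a functor $\per B_n\to\Der(A)$. The endomorphism ring of the image of an indecomposable object is a finite-dimensional graded algebra with local part of degree zero, so it is local. Two such images are isomorphic only if the objects differ by a shift of the grading; compare \cite{GG}. So the functor is finite-to-one on isomorphism classes.

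Suppose that $\per B_n$ has an exceptional pair $(E,F)$ with $\dim\Hom^*(E,F)\ge3$, and let $\Hom^*(E,F)$ be concentrated in degrees $[a,b]$. Put $r=b-a+1$ and
$$U=\bigoplus_{j=1}^rE[j]^m,\qquad W=\bigoplus_{j=1+a}^{r+b}F[j]^m,\qquad S=\Hom(U,W).$$
Then $\dim S\ge3rm^2$, while $\operatorname{Aut}U\times\operatorname{Aut}W$ has dimension $(3r-1)m^2$. As $\Hom^*(W,U)=0$, two elements of $S$ have isomorphic cones only if they lie in one orbit of this group. The images of the cones in $\Der(A)$ form a family whose rank is linear in $m$, and whose isomorphism classes have codimension at least $m^2$. This contradicts \eqref{eq:codim} for large $m$. The case $B_n=A$ gives the first assertion.

By Lemma \ref{lem:lattice}, the Euler form of $B_n$ is non-negative. Its Hermitian extension takes the value $n\,\overline v^{\top}G_B(q)v+O(1)$ on the vector $(v_xq^g)_{x,g}$. Now let $n\to\infty$.
\end{proof}

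\subsection{Type $\EE$}

\begin{prop}\label{prop:E}
If $A$ is derived tame and its Euler form has type $\EE_n$, then $A$ satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Let $\Lambda$ be the root lattice. Non-zero vectors of the dual lattice $\Lambda^*$ have norm $(\lambda,\lambda)\ge4/3$. By repeated use of (LR), there is an exceptional sequence $(E_1,E_2,\dots)$ generating $\Der(A)$ whose first $n$ members give a basis of $\Lambda$. Let $\DD_m$ be generated by its first $m$ members. The functor $\Hom(-,E_m)$ on $\DD_{m-1}$ is represented by an object $M=\bigoplus M_a$, with $M_a$ indecomposable, and $\DD_m$ is the one-point extension of $\DD_{m-1}$ by $M$.

Suppose that $\DD_{m-1}$ is the derived category of a union of Dynkin quivers, and that $M$ has at most one summand in each component. Choose sections through these summands. Together with $E_m$ they form a tilting object of $\DD_m$ with hereditary endomorphism algebra.

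(1) \emph{For $m\le n$, the category $\DD_m$ is the derived category of a union of Dynkin quivers.} Its Euler form is positive definite. By induction it suffices to exclude two summands $M_1,M_2$ in one component. An irreducible root system is not contained in two hyperplanes. So there would be an indecomposable $X$ with $\chi(X,M_1)\ne0\ne\chi(X,M_2)$. Then $\dim\Hom^*(X,E_m)=2$ by Proposition \ref{prop:psd}, and $\chi(X,E_m)=0$ by definiteness.

The object $X$ belongs to a section of $\DD_{m-1}$, so $(X,E_m)$ begins an exceptional sequence generating $\Der(A)$. Let $Y$ be a further member. The dg algebra of $(X,E_m,Y)$ is formal, since it has only three vertices. Use the cohomological degree as the additional grading and take $q=-1$. Then the matrix of total dimensions is semidefinite, whence $\dim\Hom^*(X,Y)=\dim\Hom^*(E_m,Y)$. Therefore $([X]+[E_m])/2$ lies in $\Lambda^*$. It has norm $1$, which is impossible.

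Now let $m>n$, so that $M\ne0$. In the one-point extension we may give each $M_a$ the additional degree $0$ or $1$. By Proposition \ref{prop:psd} with $q=-1$, for all choices of signs
\begin{equation}\label{eq:signs}
\textstyle\sum_a\pm\chi(-,M_a)\ \text{ vanishes on the radical and has norm at most }2.
\end{equation}
In particular each $\chi(-,M_a)$ vanishes on the radical of $K_0(\DD_{m-1})$.

(2) \emph{The case $m=n+1$.} Averaging \eqref{eq:signs} over the signs shows that the norms of the $\chi(-,M_a)$ add up to at most $2$. So $M$ is indecomposable, and $\DD_m$ is the derived category of a quiver, necessarily of type $\widetilde\EE_n$.

(3) \emph{The case $m=n+2$.} Here $\DD_{m-1}$ is the derived category of a weighted projective line with weights $(2,3,n-3)$. Since the class of an ordinary point lies in the radical, each $M_a$ is a shifted torsion sheaf, say of length $l_a$ at a point of weight $p_a$. Choose the signs that cancel the shifts, and average over the twists by line bundles. This does not increase the norm, and it yields the functional $(\sum l_a/p_a)\rk$.

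The rank is the fundamental weight of the branch vertex of $\EE_n$, of norm $6$, $12$ or $30$. If $\sum l_a\ge2$, the averaged functional has norm at least $8/3$, $3$ or $24/5$. Hence $M$ is a shifted simple sheaf. The one-point extension by such a sheaf raises the weight of its point by one \cite{GL}. So $\DD_m$ comes from a weighted projective line with non-negative Euler form of corank two, that is, from a tubular one.

(4) \emph{The case $m=n+3$ does not occur.} In the tubular case, a class orthogonal to the radical under $\chi$ has rank and degree zero. No indecomposable object has such a class.

Finally, an algebra derived equivalent to a hereditary algebra is iterated tilted \cite{Ha}.
\end{proof}

\section{Local structure}\label{sec:local}

From now until Section \ref{sec:proofs} we assume the hypotheses of Theorem \ref{thm:form}(b). Vertices are identified with basis vectors. For a graded $B$ and $q=\pm1$, call a real vector $v$ \emph{null} if $(v,v)=0$ for the form $G_B(q)$. We use two consequences of semidefiniteness.
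\begin{itemize}
\item[(N1)] A null vector is orthogonal to all vertices of $B$.
\item[(N2)] Put $\Omega(x,y)=\sum_d d\,q^d\dim H^d_{xy}$, an alternating form. Then $\Omega(v,v')=0$ for null vectors $v,v'$.
\end{itemize}
For (N2), evaluate $G_B(qe^{i\theta})$ on $v+iv'$. The result has a minimum at $\theta=0$, with derivative $-2\Omega(v,v')$. Unless stated otherwise, $q=-1$, and $B$ consists of the vertices under discussion. Note that $G_B(-1)\equiv G_B(1)$ modulo $2$.

Distinct vertices are \emph{parallel}, \emph{adjacent} or \emph{orthogonal} according as $h(x,y)$ is $2$, $1$ or $0$. We write $x\parallel y$ in the first case and $x\perp y$ in the last. If $x\parallel y$, then $x-y$ lies in the radical of $G_A(1)$. So $V$ is partitioned into \emph{classes} of parallel vertices, and $h$ depends only on the classes. A \emph{neighbour} of a class is a vertex adjacent to its members.

\subsection{Triangles}

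\begin{lem}\label{lem:tri}
Let $x,y,z$ be pairwise adjacent.
\begin{itemize}
\item[(a)] If $\{x,y,z\}$ is not full, then $h(x,t)+h(y,t)+h(z,t)$ is even for all $t$.
\item[(b)] Let $w\perp z$ be adjacent to $x$ and $y$. Then $\{x,y,z\}$ or $\{x,y,w\}$ is full. If both are, then $x,y$ do not separate $z$ from $w$ on the circle.
\end{itemize}
\end{lem}

\begin{proof}
(a) If the sum is odd, $t$ is adjacent to one or to all of $x,y,z$. In the first case there is no full triple. In the second, associativity shows that a second triple is not full. Either way one side of the triangle, say $H_{xy}$, occurs in no full triple. Give it degree $1$. Then $x+y-z$ is null and has odd product with $t$, against (N1).

(b) If neither is full, give $H_{xy}$ degree $1$; the null vector $x+y-z$ has product $2$ with $w$. If both are full and the order is $x,z,y,w$, then $H_{xz}H_{zy}H_{yw}\ne0$, although $H_{zw}=0$.
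\end{proof}

\subsection{Parallel vertices}

\begin{lem}\label{lem:par}
Let $x\parallel y$.
\begin{itemize}
\item[(a)] If $z$ is a neighbour, then $\{x,y,z\}$ is full.
\item[(b)] If $z$ is parallel to both and $x<y<z$, there are bases $\alpha_a,\beta_a,\gamma_a$ $(a=1,2)$ of $H_{xy},H_{yz},H_{xz}$ with $\alpha_a\beta_b=\delta_{ab}\gamma_a$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise give $H_{xz}$ degree $1$; then $x-y$ violates (N1).

(b) The multiplication is a Kronecker module of dimension $(2,2)$. If it has a summand of dimension $(c,c')$ with $c\ne c'$, give that summand degree $1$; again $x-y$ violates (N1). So the module is regular. If it is the square of a simple regular module, give degree $1$ to the line in $H_{xy}$ acting as zero; then $x-z$ violates (N1). If it is indecomposable, the multiplication is that of $k[\varepsilon]/(\varepsilon^2)$. Give $\varepsilon$ degree $1$ and take $q=1$. Then $\Omega(x-y,y-z)=1$, against (N2). There remains the sum of two different simple regular modules, as claimed.
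\end{proof}

Fix $x\parallel y$. A neighbour $z$ is \emph{inner} if $x,z,y$ are in cyclic order, and \emph{outer} otherwise. These are the two \emph{sides} of the pair. The \emph{point} $p(z)$ is the following line in $H_{xy}$:
$$p(z)=\begin{cases}H_{xz}H_{zy}&\text{if $z$ is inner},\\ \{f\mid fH_{yz}=0\}&\text{if $z$ is outer}.\end{cases}$$
Exchanging $x$ and $y$ exchanges the sides and replaces points by their annihilators. Two neighbours are \emph{aligned} if they lie on the same side and have the same point, or lie on opposite sides and have different points. Two orthogonal aligned neighbours are called a \emph{forced pair}.

Suppose that $B$ meets the class of $x$ only in $x,y$, and that its neighbours in $B$ are pairwise aligned. Then $H_{xy}=\ell\oplus\ell'$, where $\ell$ is the point of all inner neighbours and $\ell'$ that of all outer ones. We may give $\ell'$ degree $1$. This changes $G_B(-1)_{xy}$ from $2$ to $0$ and changes nothing else. We call this \emph{splitting} the pair. Several pairs can be split at once.

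\begin{lem}\label{lem:al}
Let $x\parallel y$, and let $z,w$ be distinct neighbours.
\begin{itemize}
\item[(a)] Adjacent $z,w$ are aligned if and only if both $\{x,z,w\}$ and $\{y,z,w\}$ are full. If $z,w$ lie on the same side, one of these triples is full only if both are.
\item[(b)] Parallel $z,w$ are aligned.
\item[(c)] Orthogonal $z,w$ on opposite sides have the same point. So a forced pair lies on one side.
\item[(d)] Let $z,w$ be aligned and on the same side. If a neighbour $t\perp w$ is aligned with $z$, then $t,w$ is a forced pair.
\end{itemize}
\end{lem}

\begin{proof}
Let the order be $x,z,w,y$. By associativity and Lemma \ref{lem:par}(a), each of the two triples is full exactly when $H_{xz}H_{zw}H_{wy}\ne0$, and then $p(z)=p(w)$. This holds if $z\parallel w$, by the same lemma. Suppose that $z,w$ are adjacent with $p(z)=p(w)$, but the triples are not full. Split $x,y$ and give $H_{zw}$ degree $1$. The null vector $z+w-x$ has product $2$ with $y$, a contradiction.

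Let the order be $x,z,y,w$. Then $p(z)\ne p(w)$ means $H_{xz}H_{zy}H_{yw}\ne0$. This gives (c) and the rest of (a). Suppose that $z\parallel w$ and that this product vanishes. Give degree $1$ to $H_{xw}$, to a complement of $H_{xz}H_{zy}$ in $H_{xy}$, and to a complement of $H_{zy}H_{yw}$ in $H_{zw}$. For $q=1$ we get $\Omega(x-y,z-w)=-1$, against (N2). This proves (b).

In (d), the vertex $t$ cannot lie on the other side, since then $p(t)=p(w)=p(z)$ by (c). So it lies on the same side and has the same point.
\end{proof}

\begin{lem}\label{lem:threads}
Let $K$ be a class with at least three members. There are bases $\beta^1_{xy},\beta^2_{xy}$ of the spaces $H_{xy}$, $x,y\in K$, with dual bases in $H_{yx}$, in which the forms on $K$ are diagonal. Each neighbour $z$ has an index $a(z)$ such that the forms of the triples $\{x,y,z\}$ involve only the basis vectors with that index. Hence, for any pair in $K$, two neighbours are aligned exactly when their indices agree.
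\end{lem}

\begin{proof}
Take $x<y<z$ in $K$, with bases as in Lemma \ref{lem:par}(b). Let $w$ be another member or a neighbour of $K$; after a rotation, $z<w$. Multiplication gives maps $\beta_a\colon H_{zw}\to H_{yw}$ and $\alpha_a\colon H_{yw}\to H_{xw}$ with $\alpha_1\beta_2=\alpha_2\beta_1=0$.

If $w$ is a neighbour, these maps are scalars. By Lemma \ref{lem:par}(a), those of exactly one index are non-zero. If $w\in K$, all four maps are non-zero and hence of rank one, and so are the $\gamma_a$. Thus the two distinguished lines in each $H_{xy}$ do not depend on the third vertex.

For consecutive members of $K$, number these lines so that successive lines with different indices have product zero. Define the other basis vectors as products. They form bases because the sum of the two basis vectors of $H_{xy}$ acts bijectively, by Lemma \ref{lem:par}(b).
\end{proof}

\subsection{Forced pairs}

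\begin{lem}\label{lem:forced}
Let $z,w$ be a forced pair for $x\parallel y$, and let $t\ne z,w$ be a vertex.
\begin{itemize}
\item[(a)] $h(z,t)+h(w,t)$ is even.
\item[(b)] If $t\perp x$, then $t\perp z$ and $t\perp w$.
\item[(c)] A neighbour $t\perp w$ is not aligned with $z$. In particular, $z$ and $w$ are alone in their classes.
\item[(d)] A neighbour $t$ adjacent to $z$ is aligned with $z$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $z,w$ are inner, with point $p$. If $x,y$ are split, $v=x+y-z-w$ is null. This gives (b).

(a) Otherwise we may assume that $t$ is adjacent to $z$ and orthogonal to $w$. By (b), $t$ is a neighbour. It suffices to find a grading in which $v$ is null, because the product of $v$ and $t$ is odd.
\begin{itemize}
\item If $t$ is inner with point $p$, split $x,y$.
\item If $t$ is inner with another point, the triples $\{x,z,t\}$ and $\{y,z,t\}$ are not full. Give degree $1$ to $p(t)$ and $H_{xt}$.
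\item If $t$ is outer, then $p(t)=p$ by Lemma \ref{lem:al}(c), so one of these two triples is not full. Give degree $1$ to a complement of $p$. Give $H_{xt}$ degree $1$ if the first triple is not full, and otherwise give $H_{yt}$ degree $-1$.
\end{itemize}

(c) Otherwise $t$ is inner with point $p$ by Lemma \ref{lem:al}(d), and is orthogonal or parallel to $z$ by (a). Split $x,y$, and also $z,t$ if they are parallel. Then $v$ has product $2$ with $t$.

(d) By (a), $t$ is also adjacent to $w$. If $t$ is inner, use Lemmas \ref{lem:tri}(b) and \ref{lem:al}(a). Suppose that $t$ is outer with point $p$. By the same lemmas, after exchanging $z,w$ if necessary, $\{y,z,t\}$ and $\{x,w,t\}$ are full while $\{x,z,t\}$ and $\{y,w,t\}$ are not. Exchange the roles of $x$ and $y$, together with those of $z$ and $w$; now $t$ is inner and $z,w$ are outer. Give degree $1$ to a complement of the common point and to $H_{xz}$, and degree $-1$ to $H_{yw}$. The vectors $x+z-t$ and $y+w-t$ are null, and $\Omega$ takes the value $-1$ on them. This contradicts (N2).
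\end{proof}

\section{Graph models}

\subsection{Good models}
Since the Euler form has type $\mathbb A$ or $\mathbb D$, there are vectors $r_x=\pm e_i\pm e_j$ in some $\ZZ^N$ with $(r_x,r_y)=h(x,y)$. We assume that every coordinate occurs.

Suppose that the coordinate $j$ occurs with both signs. As all products are non-negative, the vectors involving $j$ have the same second coordinate $i$, with the same sign. By connectedness, $i$ occurs with one sign only. We call $j$ a \emph{tip}. The other coordinates are \emph{nodes}, and we normalize them to occur with the sign $+$.

We call the result a \emph{model} of $A$. Vertices with vectors $e_i+e_j$ and $e_i-e_j$ are \emph{twins}. The other vertices are \emph{edges}, and each joins two nodes. Let $V_i$ be the set of vertices at the node $i$. Three pairwise adjacent vertices either have a common node or are edges forming a triangle.

\begin{defn}
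A model is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Three pairwise adjacent vertices with a common node form a full triple.
\item[(G2)] For $x\parallel y$, aligned neighbours on the same side lie at the same node of $x$.
\item[(G3)] Each twin is alone in its class, and two twins in $V_i$ are not separated on the circle by two other vertices of $V_i$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:good}
The algebra $A$ has a good model.
\end{prop}

The proof occupies the rest of this section.

\subsection{At least five coordinates}
We show that every model with $N\ge5$ is good. By connectedness, for any set $S$ of at most four coordinates, some vertex has exactly one coordinate in $S$. We say that this vertex \emph{leaves} $S$. It has odd product with every integral combination of vertices whose image in $\ZZ^N$ is odd exactly on $S$.

Condition (G1) follows from Lemma \ref{lem:tri}(a), since the sum of the three vectors is odd on four coordinates. In the same way, Lemma \ref{lem:forced}(a) shows that \emph{every forced pair consists of twins}.

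\emph{Proof of} (G2). Let $x\parallel y$ join $i$ and $j$. Let $z\in V_i$ and $w\in V_j$ be aligned neighbours on one side. They are not a forced pair, so they share a node $l$. Let $t$ be a neighbour in another class, say $t\in V_i$. It is aligned with $z$ by (G1) and orthogonal to $w$. So $t,w$ is forced by Lemma \ref{lem:al}(d), which is impossible.

Hence a vertex $t$ leaving $\{i,j,l\}$ lies at $l$. Let $l'$ be its other coordinate, and let $t'$ leave $\{i,j,l,l'\}$. Neither $t$ nor $t'$ is a neighbour of $x$, so we can split $x,y$. The vector $t+x+y-z-w$ is null and has odd product with $t'$, a contradiction.

\emph{Proof of} (G3). Suppose that $x\parallel y$ have vector $e_i+e_j$ and that $z$ has vector $e_i-e_j$. Let $w$ leave $\{i,j\}$, with coordinates $i,l$. Let $t$ leave $\{i,j,l\}$, with new coordinate $l'$, and let $t'$ leave $\{i,j,l,l'\}$. The neighbours of $x$ among $w,t,t'$ are pairwise adjacent at $i$, so they are aligned and we can split $x,y$. If $t\in V_i$, then $x+y+z-w-t$ is null. If $t\in V_l$, then $x+y+z+t-2w$ is null. Either vector has odd product with $t'$. So twins are alone in their classes.

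Suppose that twins $z,z'\in V_i$ have vertices of $V_i$ on both sides. By (G1) and Lemma \ref{lem:tri}(b), no two such vertices on opposite sides are adjacent. So the rest of $V_i$ is either one pair of twins or one class. In the first case $N=3$. In the second, some $x\parallel y$ separate $z$ from $z'$. As $N\geq5$, they have a neighbour $w$ at their other node. By Lemma \ref{lem:al}(c), the vertices $z,z',w$ have the same point. Thus $w$ forms a forced pair with $z$ or $z'$, a contradiction.

\subsection{At most four coordinates}
The roots of $\mathbb D_4$, up to sign, fall into three orthogonal frames, and roots from different frames have product $\pm1$. So $V$ is a union of at most three \emph{parts}. Vertices in different parts are adjacent, and different classes in one part are orthogonal. By semidefiniteness, if one part has at least three classes, each other part has only one. If $V$ is a single class, its model is good.

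\subsubsection*{Two parts}
If each part has two classes, represent the four classes by the sides of a square. There is no forced pair, by Lemma \ref{lem:forced}(b), so this model is good.

Otherwise one part is a class $K$, which we represent by an edge. By Lemma \ref{lem:forced}(c), the other part is a disjoint union of \emph{groups}: forced pairs for $K$, and the remaining classes. Give a group weight $1$ if it is a single vertex, and weight $2$ otherwise. The total weight is at most $4$. Otherwise, after splitting pairs, a member of $K$ would have five mutually orthogonal neighbours, which is incompatible with semidefiniteness.

If there are at most two groups, put them at different nodes of $K$, representing forced pairs by twins. If there are more, no pair in $K$ separates two neighbours. Indeed, otherwise we could choose vertices in three different groups, two on one side and one on the other, and the first two would be forced by Lemma \ref{lem:al}(c). So we may distribute the groups over the two nodes with weight at most $2$ at each, representing two classes at one node by twins. In both cases the model is good.

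\subsubsection*{Three parts: preliminaries}
A \emph{class triangle} consists of one class from each part. It is \emph{complete} if all triples with one vertex in each of its classes are full. It is \emph{rigid} if one of its classes contains a pair $x\parallel y$ with aligned neighbours $z,w$ on one side, taken from the other two classes. Condition (G2) says that class triangles without a common node are not rigid, and that forced pairs lie at one node.

(1) \emph{A rigid class triangle is complete.} If the class of $x$ has at least three members, use Lemmas \ref{lem:threads} and \ref{lem:al}. Otherwise we must show that any $z',w'$ in the classes of $z,w$ are aligned. This follows from Lemma \ref{lem:al}(b), unless both lie on the side opposite to $z,w$. In that case $z,w'$ are aligned. For the pair $z\parallel z'$, the vertex $w'$ lies on the same side as $x$ or as $y$, say as $y$. By Lemma \ref{lem:al}(a), since $\{y,z,w'\}$ is full, so is $\{y,z',w'\}$. Hence $z',w'$ are aligned.

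(2) \emph{If $z,w$ is a forced pair for a class $K$, then $K$ is a whole part, and every class triangle containing $z$ or $w$ is complete.} This follows from Lemmas \ref{lem:forced} and \ref{lem:threads}.

(3) \emph{Let $y,z$ lie in two of the parts. The third part does not contain four vertices, at most two from each class, such that each class used twice forms a complete class triangle with those of $y,z$.} Otherwise split the parallel pairs. Then $2y$ minus the sum of the four vertices is null, and it has product $-2$ with $z$.

\subsubsection*{Three parts, all class triangles complete}
By Lemma \ref{lem:tri}(b), a part with at least two classes lies in an arc containing no other vertices. Suppose that each part is one class or consists of two vertices. Then we place all vertices at one node, representing the orthogonal pairs by twins. This model is good.

Otherwise some part $X$ has at least two classes and at least three vertices. By (3), either $X$ consists of three orthogonal vertices, or $X=K\cup\{x_0\}$ for a class $K$. The other parts $Y,Z$ are single classes. In the second case this holds because all neighbours of a pair in $K$ lie on one side and have the same point, while (2) excludes forced pairs for $K$. Put
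$$Y\mapsto e_1+e_2,\qquad Z\mapsto e_1+e_3,\qquad x_0\mapsto e_2+e_3,$$
and represent the rest of $X$ by $e_1+e_4$ or by the twins $e_1\pm e_4$. In the first case $x_0\in X$ is still to be chosen. Conditions (G1) and (G3) hold, and only pairs in $Y$ or $Z$ can violate (G2).

Consider a pair in $Y$. All of $X$ lies on one side, and by Lemma \ref{lem:forced}(c) the points of $X$ are not all equal. Hence no vertex of $Z$ lies on that side. The same holds with $Y,Z$ exchanged. If $X=K\cup\{x_0\}$, this proves (G2). In the other case it shows that $Y\cup Z$ contains at most one parallel pair. We choose $x_0$ so that its point for that pair differs from the other two, and (G2) holds.

\subsubsection*{Three parts, some class triangle $K_1,K_2,K_3$ incomplete}
For $\{a,b,c\}=\{1,2,3\}$ put $K_a\mapsto e_b+e_c$. Represent a second class $L_a$ in the part of $K_a$ by $e_a+e_4$, and a third class by $e_a-e_4$. By (3) there is no fourth class. By (2), forced pairs avoid $K_1,K_2,K_3$, so they consist of twins.

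(4) \emph{Two class triangles with two common classes are not both incomplete.} Suppose that $\{x,y,z\}$ and $\{x',y',z'\}$ are not full, where $x,x'$ are in one class, $y,y'$ are in one class, and $z\perp z'$. By Lemma \ref{lem:tri}(b) we may assume $x\ne x'$, and we consider this pair.

If $y=y'$, then $\{x',y,z\}$ and $\{x,y,z'\}$ are full. By Lemma \ref{lem:al}(a), both $z$ and $z'$ lie opposite to $y$ and have the same point as $y$. So $z,z'$ is forced, against (2).

If $y\ne y'$, the case just treated and its symmetric version allow us to assume that the other six triples in $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ are full. Then $y',z'$ lie on opposite sides and have the same point, while $y,z'$ are aligned. It follows that $y,y'$ are not aligned, against Lemma \ref{lem:al}(b).

By (4), the class triangles at the nodes $1,2,3$ are complete. Together with (3) and Lemma \ref{lem:tri}(b), this gives (G3).

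For (G1) it remains to treat $L_1,L_2,L_3$. Suppose that $\{x,y,z\}$ from the $K_a$ and $\{x',y',z'\}$ from the $L_a$ are not full. These six vertices form an octahedron, whose other six faces are full by (4) and form an annulus. So there is a grading in which the degrees along $x\to y\to z\to x$ add up to $1$; the same then holds for $x',y',z'$. Take $q=1$. The vectors $v=x+x'-y-y'$ and $v'=y+y'-z-z'$ are null. The value $\Omega(v,v')$ is half the sum of the total degrees around all eight faces, each traversed in the order of the parts. So it equals $1$, against (N2).

For (G2), note that $K_1,K_2,K_3$ is not rigid by (1). Suppose that $K_a,L_b,L_c$ is rigid. By symmetry, the parallel pair lies in $K_a$ or $L_b$. Let $z$ be its aligned neighbour in the other of these two classes, and $w$ the one in $L_c$. A vertex $t\in K_c$ is aligned with $z$, because $K_a,L_b,K_c$ is complete. By Lemma \ref{lem:al}(d) the pair $t,w$ is forced, which we have excluded. This completes the proof of Proposition \ref{prop:good}. \qed

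\section{Degeneration to a skew-gentle algebra}

\subsection{The ribbon graph}
Fix a good model. The nodes and edges form a connected graph $\Gamma$. The cyclic order of $V$ orders the edges at each node, so $\Gamma$ is a ribbon graph.

Two successive edges $x,y$ at a node $i$ form a \emph{corner}. It has an arc from $x$ to $y$ on the circle, and it \emph{contains} the vertices of $V_i$ inside this arc. A \emph{face} arrives at $i$ along $x$ and leaves along $y$. Its boundary is a $1$-cycle of $\Gamma$. The boundaries of any proper subset of the faces are linearly independent.

\begin{lem}\label{lem:face}
If three edges form a triangle in $\Gamma$ and a full triple, then they bound a face whose corners contain nothing.
\end{lem}

\begin{proof}
Let $x,z,w$ be the edges in cyclic order, and let $i$ be the common node of $x,z$. Suppose that $t\in V_i$ lies between $x$ and $z$. If $t\parallel x$, then $z,w$ lie on one side of this pair and are aligned, against (G2). The case $t\parallel z$ is symmetric. Otherwise $t\perp w$, and $\{x,t,z\}$ is full by (G1). Then $H_{xt}H_{tz}H_{zw}\neq0$, although $H_{tw}=0$.
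\end{proof}

We call a face \emph{capped} in two cases. The first is that of Lemma \ref{lem:face}. In the second, the face is bounded by a class of two edges, and its corners contain just one pair of twins, whose points are different.

\subsection{Adapted bases}
Suppose that each $H_{xy}$ has a basis $\beta^i_{xy}$ indexed by the common nodes $i$ of $x,y$, dual to the basis of $H_{yx}$. Twins are exempt, since their space is zero. A \emph{coefficient} is a scalar $\omega(\beta^a_{xy},\beta^b_{yz},\beta^c_{zx})$, and it is \emph{pure} if $a=b=c$. Its \emph{cycle} runs along $y$ from $a$ to $b$, along $z$ from $b$ to $c$, and along $x$ from $c$ to $a$. A step from a node to itself contributes zero.

\begin{lem}\label{lem:bases}
For a suitable good model, there are such bases in which all pure coefficients are non-zero, and the cycle of every other non-zero coefficient is a non-empty sum of boundaries of capped faces.
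\end{lem}

\begin{proof}
For pairwise adjacent triples, use (G1) and Lemma \ref{lem:face}. It remains to consider a class $K$ with several members, joining nodes $i,j$. By (G1) and Lemma \ref{lem:al}, neighbours at the same node are aligned unless they are twins.

Let $|K|\ge3$, and take the bases of Lemma \ref{lem:threads}. Any two neighbours lie on one side of some pair in $K$. So by (G2), neighbours at different nodes have different indices. If two twins have different indices, they are therefore the only neighbours, and $V$ consists of them and $K$. In that case we represent them instead by edges at the two nodes of $K$, which gives a good model. Now we can rename the indices $i$ and $j$, and all non-zero coefficients are pure.

Let $K=\{x,y\}$. Let $R_i$ consist of the inner neighbours at $i$ and the outer neighbours at $j$, and define $R_j$ symmetrically. By (G2), (G3) and the alignment at each node, the sets of points $p(R_i)$ and $p(R_j)$ are disjoint. Choose $\beta^i_{xy}$ on a line of $p(R_i)$ and $\beta^j_{xy}$ on a line of $p(R_j)$. If one of these sets is empty, use any new line. Then the pure coefficients are non-zero.

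A vertex of $R_i$ gives another non-zero coefficient only if its point is not $k\beta^i_{xy}$. The cycle of that coefficient runs along $x$ from $j$ to $i$ and returns along $y$. In this situation $R_i$ contains vertices $z,w$ with different points, and there are two cases.
\begin{itemize}
\item If $z,w$ lie on one side, they are twins. Any further vertex of $R_i$ would have the same point as both, by alignment or by Lemma \ref{lem:al}(c). So $R_i=\{z,w\}$, and the cycle bounds a capped face of length two.
\item If they lie on opposite sides, they are adjacent, and both $\{x,z,w\}$ and $\{y,z,w\}$ are full. The cycle is the sum of the boundaries of these two capped faces.
\end{itemize}
The argument for $R_j$ is the same.
\end{proof}

\subsection{Closed surfaces}

\begin{lem}\label{lem:octa}
Suppose that $V$ consists of three orthogonal pairs, that vertices in different pairs are adjacent, and that all eight triples are full. Then $A$ satisfies {\rm(b)} or {\rm(c)} of Theorem \ref{thm:main}.
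\end{lem}

\begin{proof}
By Lemma \ref{lem:tri}(b), after reflections the pairs are consecutive in the linear order. The first four vertices give a hereditary algebra of type $\widetilde{\mathbb A}_3$ with two sources and two sinks. The last two extend it by simple homogeneous regular modules. If these modules are not isomorphic, we obtain a tubular algebra of type $(2,2,2,2)$, see \cite{Ri}. If they are, all structure constants can be made equal to $1$, and the algebra is skew-gentle.
\end{proof}

\begin{lem}\label{lem:closed}
If $\Gamma$ has an edge and all faces are capped, then $A$ satisfies {\rm(b)} or {\rm(c)} of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $f_3$ and $f_2$ count the faces of length three and two. The arcs of the corners at a node cover the circle once, and so do those of a capped face. Hence there are $f_3+f_2$ nodes. There are $\frac32f_3+f_2$ edges, so the surface of $\Gamma$ has Euler characteristic $\frac12f_3+f_2>0$. It is a sphere, and $f_3+2f_2=4$.

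If there are no parallel edges, $\Gamma$ is a tetrahedron and there are no twins. Then Lemma \ref{lem:octa} applies.

Otherwise, edges $x\parallel y$ cut the sphere into two discs. By Euler's formula, the number of triangles in each disc is twice the number of its interior nodes. So each disc is one face of length two, or consists of two triangles around one node. Thus $V$ consists of $x,y$ and four neighbours, and the disjoint sets $p(R_i)$ and $p(R_j)$ have two elements each. Neighbours on one side are orthogonal. Neighbours on opposite sides have different points, so they are adjacent and aligned.

After reflections we may assume that $x$ is the first vertex. For each inner neighbour $z$, replace the projective module $P_z$ by the cone of $P_z\to P_y$. This cone is orthogonal to $P_w$ for each outer $w$, because $H_{zy}\otimes H_{yw}\to H_{zw}$ is bijective. The cones are also mutually orthogonal. We obtain a tilting complex. Its endomorphism algebra is the extension of the Kronecker algebra by four simple regular modules, at the four distinct points $p(z)$. This algebra is tubular.
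\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{prop}\label{prop:AD}
Under the hypotheses of Theorem \ref{thm:form}{\rm(b)}, the algebra $A$ satisfies {\rm(b)} or {\rm(c)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Take a good model and bases as in Lemma \ref{lem:bases}, and exclude the cases of Lemmas \ref{lem:octa} and \ref{lem:closed}. Then there is an integral $1$-cochain $\psi$ on $\Gamma$ which is positive on the boundaries of all capped faces.

Choose integers $\varphi_i(x)$, for $x\in V_i$, such that $\psi$ takes the value $\varphi_i(x)-\varphi_j(x)$ on the edge $x$ run from $i$ to $j$. For $s\in k^\times$, multiply $\beta^i_{xy}$ by $s^{\varphi_i(y)-\varphi_i(x)}$. This multiplies a coefficient with cycle $\gamma$ by $s^{\psi(\gamma)}$. Letting $s\to0$, we obtain a degeneration $A_0$ of $A$ whose non-zero coefficients are exactly the pure ones.

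By (G3), two twins are either consecutive in the linear order of their set $V_i$, or are its first and last members. In the latter case the first is a source, and we reflect at it. So we may assume that all twins are consecutive.

Order $V_i$ partially by making twins incomparable. The pure coefficients at $i$ form a $2$-cocycle with values in $k^\times$ on the order complex. This complex is a join of points and $0$-spheres. Its second cohomology vanishes unless $V_i$ consists of exactly three pairs of twins, which is the case of Lemma \ref{lem:octa}. So, rescaling the bases separately at each node, we can make all pure coefficients equal to $1$. The result is the skew-gentle algebra of Section \ref{sec:sg}.
\end{proof}

Together with Section \ref{sec:tame}, this proves Theorem \ref{thm:form}(b). We can now conclude.

\begin{mainthm}
A connected triangular algebra is derived tame if and only if it is iterated tilted of type $\EE_n$ or $\widetilde\EE_n$, or is derived equivalent to a tubular algebra, or degenerates to an algebra which a sequence of reflections turns into a skew-gentle algebra.
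\end{mainthm}

\begin{proof}
Sufficiency was noted in Section \ref{sec:tame}. Let $A$ be derived tame. By Proposition \ref{prop:psd}, its Euler form is non-negative and all matrices $G_B(q)$ are semidefinite. The classes of the projective modules are roots, and $A$ is connected. So they span an irreducible root lattice modulo the radical. In type $\EE$ apply Proposition \ref{prop:E}, and in types $\mathbb A$ and $\mathbb D$ apply Proposition \ref{prop:AD}.
\end{proof}

\begin{exmp}
The commutative square with paths $1\to2\to4$ and $1\to3\to4$ is tilted of type $\mathbb D_4$. It has the good model
$$r_1=e_1+e_2,\quad r_2=e_1+e_3,\quad r_3=e_2+e_4,\quad r_4=e_1+e_4.$$
The edges $1,3,4$ bound a capped face. The degeneration is the gentle algebra in which the path $1\to3\to4$ is zero.
\end{exmp}

\begin{exmp}
Let $R$ be a two-dimensional commutative algebra, and let $A$ have three vertices, with $e_xAe_y=R$ for $x<y$ and multiplication induced by $R$. Its Euler form is non-negative and does not depend on $R$. For $R=k\times k$, the algebra $A$ is gentle. For $R=k[\varepsilon]/(\varepsilon^2)$, graded by $\deg\varepsilon=1$, we find
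$$\det G_A(e^{i\theta})=4\cos\theta\,(\cos\theta-1).$$
This is negative for $0<\theta<\pi/2$, so $A$ is derived wild, although $G_A(1)$ and $G_A(-1)$ are semidefinite.
\end{exmp}

\end{document}
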